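\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Aut}{Aut}
\setlist[enumerate]{leftmargin=25pt,itemsep=0pt,topsep=3pt}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}

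\title{\bf\large Straightening iterated function systems on complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abate and Short proved that every left iterated function system in the unit disc is asymptotically a single holomorphic map followed by isometries. We extend this straightening theorem to holomorphic maps between varying complex manifolds of any fixed dimension. The only hypothesis is local: the Kobayashi geometry must not collapse along orbits. We need neither the cocompact automorphism groups nor the squeezing conditions of earlier work in several variables. It follows that every holomorphic self-map of a bounded convex domain, of a Teichm\"uller space, or of a pseudoconvex domain of finite type in $\C^2$ has a canonical Kobayashi hyperbolic semi-model. In contrast, we exhibit a linear self-map of a complete hyperbolic domain that has none. We also prove that the ball is the only hyperbolic manifold on which straightening can always be achieved by automorphisms.
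\end{abstract}

\section{Introduction}\label{section1}

This paper concerns the long-term behaviour of compositions of holomorphic maps between complex manifolds. Manifolds are connected and second countable, unless we say otherwise. We write $k_X$ for the Kobayashi pseudodistance of $X$ and $\kappa_X$ for the Kobayashi--Royden pseudometric, normalised so that $k_\D(0,\tanh r)=r$ on the unit disc $\D$. We call $X$ \emph{hyperbolic} if $k_X$ is a distance. We fix an integer $d\geq1$ and denote the unit ball of $\C^d$ by $\B$.

Let $X_0,X_1,\dotsc$ be complex manifolds of dimension $d$ and let $f_n\in\Hol(X_{n-1},X_n)$. These maps generate the \emph{left iterated function system} $L_n=f_n\circ\dots\circ f_1$. For $n\geq m$ we put $L_{m,n}=f_n\circ\dots\circ f_{m+1}$, with $L_{m,m}=\id$. An \emph{orbit} is a sequence $x_n=L_{m,n}(x)$, $n\geq m$, where $m\geq0$ and $x\in X_m$. A sequence of maps $g_n\colon X_n\longrightarrow Y$ is \emph{compatible} if $g_n\circ f_n=g_{n-1}$ for all $n\geq1$.

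Suppose that every $X_n$ is the disc. Extending an unpublished theorem of Heins, Abate and Short \cite[Theorem~A]{AS} proved that there are $\gamma_n\in\Aut(\D)$ and an essentially unique $h\in\Hol(\D,\D)$ such that $\gamma_n^{-1}\circ L_n\to h$. Equivalently, $k_\D(L_n,\gamma_n\circ h)\to0$. The one map $h$ then accounts for all limiting distances and distortions and, when the $f_n$ are equal, for semiconjugacy to automorphisms. They also observe that their theorem is false on general hyperbolic Riemann surfaces.

The closest results in several variables descend from the work of Forn\ae ss and Sibony \cite{FS} on increasing unions of manifolds. Arosio \cite{Ar}, following his work with Bracci \cite{AB} on univalent maps, treated systems on a single hyperbolic manifold $X$ for which $X/\Aut(X)$ is compact. He showed that the limiting distances are pulled back from a holomorphic retract of $X$, which has a universal property. Altavilla, Arosio, and Guerini \cite{AAG} obtained the same conclusions, with a ball in place of the retract, for the iterates of a self-map of a bounded domain whose squeezing function tends to $1$ along an orbit. Forn\ae ss and Pal \cite{FP} studied increasing unions of bounded domains with a common uniform squeezing constant; there the maps $f_n$ are inclusions. In dimension one, Ferreira and Rempe \cite{FR} classified systems of maps between hyperbolic surfaces by means of the distortion and the injectivity radius along an orbit.

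In each of these settings, the whole of $X_n$, or of its universal cover, can be placed in a fixed space where normal families are available. We show that a local condition is enough. Our results are labelled A to~G.

\subsection{Thick systems}

\begin{definition}\label{def:thick}
Let $X$ be a complex manifold of dimension $d$ and let $c>0$. A \emph{$c$-chart} at $x\in X$ is a map $\phi\in\Hol(\B,X)$ with $\phi(0)=x$ and
\[
k_X\bigl(\phi(z),\phi(z')\bigr)\geq c|z-z'|,\quad\text{for $z,z'\in\B$.}
\]
The \emph{thickness} $\theta_X(x)$ is the supremum of those $c$ for which there is a $c$-chart at $x$, or $0$ if there are none. A left iterated function system is \emph{thick} if there is an infinite set $S\subseteq\N$ such that
\[
\liminf_{n\to\infty,\ n\in S}\theta_{X_n}(x_n)>0
\]
for every orbit $\{x_n\}$.
\end{definition}

The lower limit may depend on the orbit, and the manifolds need not be complete, taut, or Stein. Thickness plays the part that the injectivity radius plays in \cite{FR}. Similar families of embedded balls are used by Zimmer \cite{Zi1,Zi2}.

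In Section~\ref{section2} we check that the systems of \cite{AAG,Ar,FP,FS} described above are thick. So is \emph{every} system of self-maps of a bounded convex domain, a strongly pseudoconvex domain, a Teichm\"uller space, or a smoothly bounded pseudoconvex domain of finite type in $\C^2$.

\begin{thm}\label{theoremA}
For any thick left iterated function system there are a hyperbolic complex manifold $Z$ of dimension at most $d$ and compatible maps $h_n\in\Hol(X_n,Z)$, with $Z=\bigcup_nh_n(X_n)$, that have the following properties.
\begin{enumerate}
\item For $m\geq0$, $x,y\in X_m$, and $v\in TX_m$, we have
\[
k_{X_n}\bigl(L_{m,n}(x),L_{m,n}(y)\bigr)\to k_Z\bigl(h_m(x),h_m(y)\bigr),\qquad
\kappa_{X_n}\bigl(dL_{m,n}(v)\bigr)\to\kappa_Z\bigl(dh_m(v)\bigr).
\]
\item If $Y$ is hyperbolic and the maps $g_n\in\Hol(X_n,Y)$ are compatible, then there is a unique $\eta\in\Hol(Z,Y)$ with $g_n=\eta\circ h_n$ for all $n$.
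\item Let $\Omega$ be a relatively compact open subset of a Stein domain in $Z$. For all large $n$ there are holomorphic embeddings $\gamma_n\colon\Omega\longrightarrow X_n$ with $h_n\circ\gamma_n=\id_\Omega$ such that
\begin{equation}\label{eq:straight}
k_{X_n}\bigl(\gamma_n(p),\gamma_n(q)\bigr)\to k_Z(p,q)\quad\text{and}\quad k_{X_n}\bigl(L_n(x),\gamma_n(h_0(x))\bigr)\to0,
\end{equation}
locally uniformly for $p,q\in\Omega$ and $x\in h_0^{-1}(\Omega)$.
\end{enumerate}
If the functions $\theta_{X_n}$ have a common positive lower bound, then $Z$ is complete.
\end{thm}

By (ii), $Z$ and $\{h_n\}$ are unique up to biholomorphism. We call $Z$ the \emph{limit manifold}; it may be a point. Part (iii) is the straightening: $L_n$ is asymptotically the fixed map $h_0$ followed by an almost isometric embedding. Thickness is necessary for these conclusions when $\dim Z=d$ (Remark~\ref{rem:necessary}), and the word `Stein' cannot be removed from (iii) (Remark~\ref{rem:stein}).

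For convex domains the straightening is global. No boundary regularity is required, and the domain may change at each step.

\begin{cor}\label{corollaryB}
Suppose that each $X_n$ is a bounded convex domain in $\C^d$. Then the system is thick, and $Z$ is a complete hyperbolic Stein manifold. Moreover, there are open sets $Z_n$ increasing to $Z$ and holomorphic embeddings $\gamma_n\colon Z_n\longrightarrow X_n$ such that \eqref{eq:straight} holds locally uniformly for $p,q\in Z$ and $x\in X_0$.
\end{cor}

The theorem of Abate and Short is the case $X_n=\D$; see Remark~\ref{rem:disc}.

Next consider the iterates of one map $f\in\Hol(X,X)$. Following \cite{AB}, a \emph{hyperbolic semi-model} for $f$ is a triple $(Y,g,\varphi)$, where $Y$ is a hyperbolic manifold, $g\in\Hol(X,Y)$, $\varphi\in\Aut(Y)$,
\[
g\circ f=\varphi\circ g,\quad\text{and}\quad Y=\bigcup_{n\geq0}\varphi^{-n}(g(X)).
\]
A hyperbolic semi-model $(Z,h,\tau)$ is \emph{canonical} if, for every such triple, there is $\eta\in\Hol(Z,Y)$ with $g=\eta\circ h$ and $\eta\circ\tau=\varphi\circ\eta$.

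\begin{cor}\label{corollaryC}
If the iterates of $f\in\Hol(X,X)$ form a thick system, then $f$ has a canonical hyperbolic semi-model $(Z,h,\tau)$, and $k_X\bigl(f^n(x),f^n(y)\bigr)\to k_Z\bigl(h(x),h(y)\bigr)$ for $x,y\in X$. This applies to every holomorphic self-map of a bounded convex domain, of a Teichm\"uller space, or of a smoothly bounded pseudoconvex domain of finite type in $\C^2$.
\end{cor}

Theorem~\ref{theoremA} also extends the construction of a hyperbolic quotient of an increasing union, which goes back to \cite{FS}.

\begin{cor}\label{corollaryD}
Let a complex manifold $X$ be the union of domains $X_0\subseteq X_1\subseteq\dotsb$, and suppose that $\liminf_n\theta_{X_n}(x)>0$ for each $x\in X$. Then there is a holomorphic submersion $h$ of $X$ onto a hyperbolic manifold $Z$ with $k_X=h^*k_Z$ and $\kappa_X=h^*\kappa_Z$.
\end{cor}

The proof of Theorem~\ref{theoremA} has two stages. In Section~\ref{section3} we construct $Z$ by localising the retraction argument of \cite{Ar,FS}. This gives $Z$ a complex structure, but it does not determine $k_Z$, which depends on large analytic discs. In \cite{AAG,Ar} such discs can be transferred to $X_n$ because $Z$ is a retract of a fixed ambient space. We have no such space, so in Section~\ref{section4} we lift maps from $Z$ to $X_n$ by gluing local lifts. Theorem~\ref{theoremA} and its corollaries follow in Section~\ref{section5}.

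\subsection{Automorphisms and collapse}

One may ask when the maps $\gamma_n$ can be taken to be automorphisms, as they are in the disc. In Section~\ref{section6} we give a complete answer.

\begin{thm}\label{theoremE}
For a hyperbolic manifold $X$ of dimension $d$, the following are equivalent.
\begin{enumerate}
\item For every left iterated function system $\{L_n\}$ in $\Hol(X,X)$ there are $\gamma_n\in\Aut(X)$ such that $\{\gamma_n^{-1}\circ L_n\}$ converges in $\Hol(X,X)$.
\item $X$ is biholomorphic to $\B$.
\end{enumerate}
\end{thm}

Our last two results, proved in Section~\ref{section7}, concern systems that need not be thick. The first shows that complete hyperbolicity is no substitute for thickness.

\begin{thm}\label{theoremF}
The bounded domain $X=\{(z,w)\in\C^2\times\C\mid |z|^2<|w|<1\}$ is complete hyperbolic, and its self-map $f(z,w)=(z/2,w/4)$ has no canonical hyperbolic semi-model.
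\end{thm}

The second describes the limiting distances when the collapse disappears on passing to universal covers.

\begin{thm}\label{theoremG}
Let $\pi_n\colon\widetilde X_n\longrightarrow X_n$ be universal coverings. Suppose that lifts of the maps $f_n$ generate a thick system, with limit manifold $Z$ and maps $h_n\colon\widetilde X_n\longrightarrow Z$. Then there is a subgroup $G$ of $\Aut(Z)$ such that
\[
k_{X_n}\bigl(L_{m,n}(\pi_m(x)),L_{m,n}(\pi_m(y))\bigr)\to\inf_{g\in G}k_Z\bigl(h_m(x),g(h_m(y))\bigr),
\]
for all $m\geq0$ and $x,y\in\widetilde X_m$.
\end{thm}

This covers all systems on manifolds uniformised by the domains listed above, and in particular all systems on hyperbolic Riemann surfaces. For surfaces, the idea of passing to a limit of the deck groups is found in Ferreira and Rempe \cite{FR}, who analyse the limit group in detail.

\section{Thickness}\label{section2}

We refer to \cite{Ko} for standard facts about $k_X$ and $\kappa_X$. These include Royden's theorems that $k_X$ is the integrated form of $\kappa_X$, and that on a hyperbolic manifold $\kappa_X$ is locally bounded below by a Hermitian metric. On the ball we have
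\begin{equation}\label{eq:ball}
|v|\leq\kappa_\B(z;v)\leq\frac{|v|}{1-|z|^2}.
\end{equation}
A $c$-chart is injective, so it is a biholomorphism onto an open set. The next lemma says that this set has a definite size.

\begin{lemma}\label{lem:chart}
Let $\phi$ be a $c$-chart in $X$, let $z\in\B$, and let $y\in X$ satisfy $k_X(y,\phi(z))<c(1-|z|)$. Then $y\in\phi(\B)$ and $|\phi^{-1}(y)-z|\leq k_X(y,\phi(z))/c$.
\end{lemma}

\begin{proof}
Choose $r$ with $k_X(y,\phi(z))/c<r<1-|z|$, and let $O$ be the Euclidean ball with centre $z$ and radius $r$. The open Kobayashi ball with centre $\phi(z)$ and radius $cr$ is connected, and it does not meet $\phi(\partial O)$, which is the boundary of $\phi(O)$. It therefore lies in $\phi(O)$, so $y\in\phi(\B)$. The inequality follows from the definition of a $c$-chart.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\dim X=d$, and let $\phi\in\Hol(\B,X)$ be injective with $\kappa_X(d\phi_z(v))\geq c|v|$ for all $z\in\B$ and $v\in\C^d$. Then $z\mapsto\phi(z/2)$ is a $(c/2)$-chart.
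\end{lemma}

\begin{proof}
A path from $\phi(z/2)$ to $\phi(z'/2)$ that stays in $\phi(\B)$ has length at least $c|z-z'|/2$. A path that leaves $\phi(\B)$ has length at least $c/2+c/2\geq c|z-z'|/2$.
\end{proof}

Recall that the \emph{squeezing function} $s_X(x)$ of a bounded domain $X$ is the supremum of the numbers $s$ for which there is an injective $\psi\in\Hol(X,\B)$ with $\psi(x)=0$ and $\psi(X)\supseteq s\B$.

\begin{proposition}\label{prop:examples}
A left iterated function system is thick in each of the following cases.
\begin{enumerate}
\item $X_n=X$, where $X$ is hyperbolic and $X/\Aut(X)$ is compact.
\item The $X_n$ are bounded domains whose squeezing functions have a common positive lower bound. This holds if they are all convex.
\item $X_n=X$, where $X$ is a domain with bounded intrinsic geometry in the sense of \cite{Zi1}.
\item $X_n=X$, where $X$ is taut, and some orbit has a convergent subsequence.
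\item The $X_n$ are bounded domains and $s_{X_n}(x_n)\to1$ for some orbit $\{x_n\}$.
\end{enumerate}
In cases \textnormal{(i)} to \textnormal{(iii)} the functions $\theta_{X_n}$ have a common positive lower bound.
\end{proposition}

The domains in (iii) include strongly pseudoconvex domains, Teichm\"uller spaces of surfaces of finite type, and smoothly bounded pseudoconvex domains of finite type in $\C^2$; see \cite{Zi1}.

\begin{proof}
Lemma~\ref{lem:criterion}, applied to coordinate balls, shows that $\theta_X$ has a positive lower bound on each compact subset of a hyperbolic manifold. Since $\theta_X$ is invariant under $\Aut(X)$, this gives (i). For (iv), let $S$ index the convergent subsequence. By tautness, $\{L_{m,n}\mid n\in S,\ n\geq m\}$ is relatively compact in $\Hol(X,X)$ for each large $m$. Hence every orbit is relatively compact along $S$.

Next, suppose that $\psi\in\Hol(X,\B)$ is injective and that $\psi(X)$ contains the Euclidean ball of radius $s$ about $\psi(x)$. By \eqref{eq:ball}, $z\mapsto\psi^{-1}(\psi(x)+sz)$ is an $s$-chart at $x$. In particular $\theta_X\geq s_X$. This gives (ii), because the squeezing function of a bounded convex domain has a positive lower bound that depends only on $d$; see \cite{NA}.

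For (v), choose injective maps $\psi_n\in\Hol(X_n,\B)$ with $\psi_n(x_n)=0$ and $\psi_n(X_n)\supseteq s_n\B$, where $s_n\to1$. Any orbit $\{y_n\}$ stays within a bounded distance of $\{x_n\}$, so $|\psi_n(y_n)|\leq r$ for some $r<1$. Thus $\theta_{X_n}(y_n)\geq(1-r)/2$ for large $n$.

In case (iii), Theorems~5.1 and~7.3 of \cite{Zi1} provide a K\"ahler metric $g$ on $X$ whose norm is uniformly comparable to $\kappa_X$, and holomorphic embeddings $\phi_x\colon\B\longrightarrow X$ with $\phi_x(0)=x$ for which $\phi_x^*g$ is comparable to the Euclidean metric, uniformly in $x$. Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{The limit manifold}\label{section3}

In this section and the next we fix a thick system, and we write $k_n$ for $k_{X_n}$. Whenever we use $c$-charts in $X_n$, the index $n$ is understood to belong to the set $S$ of Definition~\ref{def:thick}.

For two orbits $\{x_n\}$ and $\{y_n\}$, the sequence $k_n(x_n,y_n)$ is nonincreasing. Its limit defines a pseudodistance on the set of orbits. Let $(Z,\delta)$ be the associated metric space, and let $h_m(x)\in Z$ be the class of the orbit of $x\in X_m$. The maps $h_m$ are compatible, their images increase to $Z$, and
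\begin{equation}\label{eq:lip}
\delta\bigl(h_m(x),h_m(y)\bigr)\leq k_m(x,y).
\end{equation}
In particular, each $h_m$ is continuous, and $Z$ is connected and separable.

We shall twice use the following standard consequence of the inverse function theorem.
\begin{quote}
$(*)$ Let $\Omega\Subset\Omega'$ be open subsets of a complex manifold $Y$. If $g_j\in\Hol(\Omega',Y)$ converge locally uniformly to the inclusion, then for large $j$ there is $\nu\in\Hol(\Omega,\Omega')$ with $g_j\circ\nu=\id_\Omega$.
\end{quote}

\begin{lemma}\label{lem:local}
Let $\{x_n\}$ be an orbit representing $p\in Z$, and suppose that there are $c$-charts $\phi_n$ at $x_n$ for all large $n\in S$. Let $B=(\tanh c)\B$. Then there are an open set $U\subseteq Z$ containing $p$ and a homeomorphism $\chi$ of $U$ onto a closed complex submanifold $M$ of $B$, possibly disconnected, with the following properties.
\begin{enumerate}
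\item For each $m$, the map $\chi\circ h_m$ is holomorphic on $h_m^{-1}(U)$.
\item Near each point of $M$ we have $\chi^{-1}=h_n\circ\sigma$, for some $n$ and some holomorphic map $\sigma$ into $X_n$.
\item For infinitely many $n$, the map $\chi\circ h_n$ into $M$ is a submersion at $x_n$.
\item Closed balls in $Z$ with centre $p$ and radius less than $c\tanh c$ are compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=\{q\in Z\mid\delta(p,q)<c\}$. The open sets $\{y\in X_m\mid k_n(L_{m,n}(y),x_n)<c\}$ increase with $n$ to $h_m^{-1}(V)$, and $\phi_n^{-1}\circ L_{m,n}$ is defined on the $n$th of them, by Lemma~\ref{lem:chart}. Using Montel's theorem and a diagonal argument, we pass to a subsequence of indices $n$ along which $\phi_n^{-1}\circ L_{m,n}$ converges locally uniformly on $h_m^{-1}(V)$, for every $m$.

If $\{y_n\}$ and $\{y_n'\}$ represent $q,q'\in V$, then
\[
c|\phi_n^{-1}(y_n)-\phi_n^{-1}(y_n')|\leq k_n(y_n,y_n')\leq k_\B\bigl(\phi_n^{-1}(y_n),\phi_n^{-1}(y_n')\bigr).
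\]
Hence $\chi(q)=\lim_n\phi_n^{-1}(y_n)$ depends only on $q$. It satisfies $|\chi(q)|\leq\delta(p,q)/c<1$ and
\[
c|\chi(q)-\chi(q')|\leq\delta(q,q')\leq k_\B\bigl(\chi(q),\chi(q')\bigr).
\]
Thus $\chi\colon V\longrightarrow\B$ is a homeomorphism onto its image, and $\chi\circ h_m$ is holomorphic on $h_m^{-1}(V)$. We put $U=\chi^{-1}(B)$ and $M=\chi(U)$, so (i) holds.

Since $B$ is the Kobayashi ball in $\B$ of radius $c$ about $0$, we have $h_n(\phi_n(B))\subseteq V$. We can therefore define holomorphic maps $\rho_n=\chi\circ h_n\circ\phi_n\colon B\longrightarrow\B$, which fix $0$. Along a further subsequence they converge to a holomorphic map $\rho$. Let $F\subseteq B$ be the set of fixed points of $\rho$. We claim that $M=F$.

If $\{y_n\}$ represents $q\in U$, then $\phi_n^{-1}(y_n)\to\chi(q)\in B$ and $\rho_n(\phi_n^{-1}(y_n))=\chi(q)$ for large $n$. Hence $M\subseteq F$.

Conversely, let $a\in F$. Choose a ball $O\Subset B$ about $a$ with $\rho(\overline O)\subseteq B$. For large $n$,
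\begin{equation}\label{eq:into}
\rho_n(O)\subseteq B\cap\chi(V)=M\subseteq F.
\end{equation}
So $\rho\circ\rho_n=\rho_n$ on $O$, and in the limit $\rho\circ\rho=\rho$ on $O$. We now linearise $\rho$, following H.~Cartan \cite{Ca}. Translate $a$ to the origin, let $P$ be the projection $d\rho_a$, and put $\Psi=P\rho+(I-P)(\id-\rho)$. Then $d\Psi_a=I$ and $\Psi\circ\rho=P\Psi$ near $a$. Hence $F$ is a complex submanifold near $a$.

By \eqref{eq:into}, the maps $\rho_n$ send a neighbourhood of $a$ in $F$ into $F$, and there they converge to the inclusion. By $(*)$, some $\rho_n$ has a holomorphic right inverse $\nu$, with values in $F\cap O$, on a neighbourhood of $a$ in $F$. This neighbourhood lies in $\rho_n(O)\subseteq M$. Therefore $M=F$, and this set is a closed submanifold of $B$.

The map $\sigma=\phi_n\circ\nu$ gives (ii). Taking $a=0$, we see that $d(\rho_n)_0$ restricts to an isomorphism of $T_0M$ for large $n$ in our subsequence, which gives (iii). Finally, the closed ball about $p$ of radius $R<c\tanh c$ is a closed subset of the compact set $\chi^{-1}(M\cap\{|z|\leq R/c\})$.
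\end{proof}

\begin{proposition}\label{prop:manifold}
The space $Z$ is a complex manifold of dimension at most $d$, and the maps $h_n$ are holomorphic. Each point of $Z$ has a neighbourhood on which some $h_n$ has a holomorphic right inverse. Furthermore, $k_Z\leq\delta$, and part \textnormal{(ii)} of Theorem~\ref{theoremA} holds.
\end{proposition}

\begin{proof}
Let $\chi$ and $\chi'$ be two of the maps from Lemma~\ref{lem:local}. Locally $\chi'\circ\chi^{-1}=(\chi'\circ h_n)\circ\sigma$, which is holomorphic. These maps therefore define a complex structure on $Z$, of constant dimension because $Z$ is connected. The assertions about $h_n$ follow from parts (i) and (ii) of the lemma.

Let $g_n\in\Hol(X_n,Y)$ be compatible, where $Y$ is any complex manifold. If $\{x_n\}$ and $\{y_n\}$ represent $p$ and $q$, then $g_n(x_n)$ and $g_n(y_n)$ do not depend on $n$. Hence
\[
k_Y\bigl(g_n(x_n),g_n(y_n)\bigr)\leq\delta(p,q).
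\]
With $g_n=h_n$ this gives $k_Z\leq\delta$. If $Y$ is hyperbolic, it shows that there is a unique map $\eta\colon Z\longrightarrow Y$ with $g_n=\eta\circ h_n$ for all $n$. Locally $\eta=g_n\circ\sigma$, where $\sigma$ is a holomorphic right inverse of $h_n$, so $\eta$ is holomorphic.
\end{proof}

\section{Lifting holomorphic maps}\label{section4}

We have not yet shown that $k_Z\geq\delta$, or even that $Z$ is hyperbolic. Both facts will follow from the next proposition.

\begin{proposition}\label{prop:lift}
Let $W$ be a Stein manifold of positive dimension, let $u\in\Hol(W,Z)$, let $\Omega\Subset W$ be open, and let $\varepsilon>0$. Let $\zeta_0\in\Omega$, and let $u_0$ be a holomorphic map from a neighbourhood of $\zeta_0$ into some $X_m$ such that $h_m\circ u_0$ and $u$ have the same $1$-jet at $\zeta_0$. Then there are $n\geq m$ and $\tilde u\in\Hol(\Omega,X_n)$ such that $\delta(h_n\circ\tilde u,u)<\varepsilon$ on $\Omega$, and $\tilde u$ has the same $1$-jet at $\zeta_0$ as $L_{m,n}\circ u_0$.
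\end{proposition}

A suitable map $u_0$ always exists, by Proposition~\ref{prop:manifold}. We shall glue local lifts of $u$ by successive approximation. This technique is classical; compare Kodaira's stability theorem \cite{Kod} and the gluing methods of Oka theory \cite{Fo}. What we need is a version that is uniform over the varying targets $X_n$. It rests on the following uniform estimate for the $\dbar$-equation (see \cite{HL}), in which derivatives are taken in the sense of distributions.

\begin{theorem}\label{th:dbar}
Let $D$ be a smoothly bounded, strongly pseudoconvex, relatively compact domain in a Stein manifold. There is a constant $C$ such that, if $q\geq1$ and $\beta$ is a continuous $(0,q)$-form on $\overline D$ with $\dbar\beta=0$ in $D$, then $\beta=\dbar\mu$ in $D$ for some continuous form $\mu$ on $\overline D$ with $\sup|\mu|\leq C\sup|\beta|$.
\end{theorem}

The same holds for forms with values in a holomorphic vector bundle on the Stein manifold, since such a bundle is a direct summand of a trivial one.

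For the next two lemmas, let $\Omega$ be a domain of this kind in a Stein manifold $W$. An \emph{admissible cover} of $\Omega$ is a finite family of smoothly bounded strongly pseudoconvex domains $D_i\subseteq\Omega$ for which there are open sets $V_i$ that cover $\overline\Omega$ and satisfy $V_i\cap\Omega\subseteq D_i$.

There are arbitrarily small pairs $(D_i,V_i)$ of this type about any point of $\overline\Omega$. At an interior point, take a coordinate ball. At a boundary point, choose coordinates in which $\Omega$ has a strongly convex defining function $r$ on $\{|z|\leq2a\}$. Then take $V_i=\{|z|<a\}$ and $D_i=\{|z|<2a,\ r+\vartheta<0\}$, where $\vartheta\geq0$ is smooth and convex, vanishes on $V_i$, and is large on $\{|z|=2a\}$.

Fix an admissible cover, a point $\zeta_0\in D_1$, and a Hermitian holomorphic vector bundle $E$ on $W$. A \emph{$0$-cochain} is a family $a=(a_i)$ of sections of $E$, with $a_i$ continuous on $\overline D_i$ and holomorphic on $D_i$. A \emph{$1$-cochain} is a family $e=(e_{ij})$, indexed by all ordered pairs, with $e_{ij}$ continuous on $\overline D_i\cap\overline D_j$ and holomorphic on $D_i\cap D_j$. We write $\|\cdot\|$ for the supremum norm of a cochain, and we put
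\[
\Delta(e)=\max_{i,j,l}\ \sup_{\overline D_i\cap\overline D_j\cap\overline D_l}|e_{ij}+e_{jl}-e_{il}|\leq3\|e\|.
\]
By Cartan's Theorem~B, there is a linear map $J$ that extends each $1$-jet of a section of $E$ at $\zeta_0$ to a holomorphic section on $W$.

\begin{lemma}\label{lem:linear}
There is a constant $C\geq1$ such that, for each $1$-cochain $e$, there is a $0$-cochain $a$ with
\[
\|a\|\leq C\|e\|\quad\text{and}\quad|a_i-a_j-e_{ij}|\leq C\Delta(e)\ \text{on $\overline D_i\cap\overline D_j$},
\]
and for which $a_1$ has zero $1$-jet at $\zeta_0$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(e)$. The implied constants below do not depend on $e$. Choose smooth functions $\lambda_l$ with compact support in $V_l$ whose sum is $1$ near $\overline\Omega$. Since $V_l\cap\overline\Omega\subseteq\overline D_l$, the expressions
\[
b_i=\sum_l\lambda_le_{il}\quad\text{and}\quad\beta_i=\dbar b_i=\sum_l(\dbar\lambda_l)e_{il}
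\]
are continuous on $\overline D_i$. Both are $O(\|e\|)$. On $\overline D_i\cap\overline D_j$ we have
\[
b_i-b_j-e_{ij}=\sum_l\lambda_l(e_{il}-e_{jl}-e_{ij}),\qquad\beta_i-\beta_j=\sum_l(\dbar\lambda_l)(e_{il}-e_{jl}-e_{ij}),
\]
and both of these are $O(\Delta)$. Let $\beta=\sum_l\lambda_l\beta_l$, a continuous form on $\overline\Omega$. On $\overline D_i$,
\[
\beta-\beta_i=O(\Delta)\quad\text{and}\quad\dbar\beta=\sum_l\dbar\lambda_l\wedge(\beta_l-\beta_i)=O(\Delta).
\]
Using Theorem~\ref{th:dbar}, we solve in turn
\[
\dbar\mu=\dbar\beta\ \text{ in $\Omega$},\qquad\dbar g=\beta-\mu\ \text{ in $\Omega$},\qquad\dbar g_i=\beta_i-\beta+\mu\ \text{ in $D_i$},
\]
with $\mu=O(\Delta)$, $g=O(\|e\|)$, and $g_i=O(\Delta)$. The sections $a_i=b_i-g-g_i$ are holomorphic and satisfy the two estimates. Finally, subtract from every $a_i$ the section obtained by applying $J$ to the $1$-jet of $a_1$. This section is $O(\|e\|)$ on $\overline\Omega$, by the Cauchy estimates, and the differences $a_i-a_j$ do not change.
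\end{proof}

For $t>0$, let $E_{ij}(t)$ be the set of vectors of $E$ over $\overline D_i\cap\overline D_j$ of length at most $t$.

\begin{lemma}\label{lem:glue}
Let $C$ be as in Lemma~\ref{lem:linear}. Suppose that $T_{ij}$ are holomorphic maps from neighbourhoods of $E_{ij}(t)$ into $E$ that preserve each fibre and satisfy
\begin{enumerate}
\item $|T_{ij}(w)-T_{ij}(w')-(w-w')|\leq|w-w'|/(4C)$, for $w,w'$ in the same fibre of $E_{ij}(t)$;
\item $T_{ij}(T_{jl}(w))=T_{il}(w)$, whenever $w\in E_{jl}(t)$ and $T_{jl}(w)\in E_{ij}(t)$.
\end{enumerate}
For a $0$-cochain $\xi$ with $\|\xi\|\leq t$, let $e(\xi)_{ij}=\xi_i-T_{ij}(\xi_j)$. If $\|\xi\|+3C\|e(\xi)\|\leq t$, then there is a $0$-cochain $\xi^*$ such that $\|\xi^*-\xi\|\leq2C\|e(\xi)\|$, $e(\xi^*)=0$, and $\xi_1^*$ has the same $1$-jet at $\zeta_0$ as $\xi_1$.
\end{lemma}

\begin{proof}
Let $e=e(\xi)$. The section $T_{jl}(\xi_l)=\xi_j-e_{jl}$ has length at most $t$, so (ii) gives
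\[
e_{il}-e_{ij}=T_{ij}(\xi_j)-T_{ij}(\xi_j-e_{jl}).
\]
Hence $\Delta(e)\leq\|e\|/(4C)$, by (i). Take $a$ from Lemma~\ref{lem:linear} and let $\xi'=\xi-a$. Then $\|\xi'\|\leq\|\xi\|+C\|e\|\leq t$, and
\[
e(\xi')_{ij}=(e_{ij}-a_i+a_j)+\bigl(T_{ij}(\xi_j)-T_{ij}(\xi_j-a_j)-a_j\bigr).
\]
Each bracket has length at most $\|e\|/4$, so $\|e(\xi')\|\leq\|e\|/2$. It follows that $\|\xi'\|+3C\|e(\xi')\|\leq t$, and the step can be repeated indefinitely. The corrections have norms at most $C\|e\|,C\|e\|/2,\dotsc$, and they do not alter the $1$-jet of the first component at $\zeta_0$. We take $\xi^*$ to be the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
After enlarging $\Omega$, we may assume that it is a component of a regular sublevel set of a smooth strongly plurisubharmonic exhaustion of $W$. Then $\overline\Omega$ has a basis of Stein neighbourhoods.

\emph{Local lifts.} Let $\zeta\in\overline\Omega$. Near $u(\zeta)$ there is a holomorphic right inverse $\sigma$ of some $h_l$. By thickness, there is $c>0$ such that the orbit of $\sigma(u(\zeta))$ admits $c$-charts $\phi_n$ for all large $n\in S$. Choose a relatively compact neighbourhood $U$ of $\zeta$ such that $\sigma\circ u$ is defined near $\overline U$ and $k_l\bigl(\sigma\circ u,\sigma(u(\zeta))\bigr)<c/2$ on $U$. By Lemma~\ref{lem:chart}, $L_{l,n}\circ\sigma\circ u$ maps $U$ into $\phi_n(\frac12\B)$.

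By compactness, we obtain an admissible cover $\{D_i\}$, open sets $U_i\supseteq\overline D_i$, and local lifts $u_i=\sigma_i\circ u$ defined near $\overline U_i$. We arrange that the index $1$ comes from the point $\zeta_0$. After composing with maps $L_{l,m}$ and increasing $m$, we may assume that $u_0$ and all the $\sigma_i$ take values in the same manifold $X_m$. Let $c$ now denote the least of the finitely many constants; note that $c\leq1$. For large $n\in S$ we have $c$-charts $\phi_{i,n}$ and holomorphic maps $z_{i,n}\colon U_i\longrightarrow\frac12\B$ with
\[
L_{m,n}\circ u_i=\phi_{i,n}\circ z_{i,n}.
\]
Since $h_m\circ u_i=u=h_m\circ u_j$ on $\overline U_i\cap\overline U_j$, Dini's theorem shows that
\[
\varepsilon_n=\max_{i,j\geq1}\ \sup_{U_i\cap U_j}k_n(L_{m,n}\circ u_i,L_{m,n}\circ u_j)\to0.
\]

\emph{Transition maps.} For $\zeta\in U_i$ and $|w|<\frac12$, let $\Phi_{i,n}(\zeta,w)=\phi_{i,n}(z_{i,n}(\zeta)+w)$. This is injective in $w$, and \eqref{eq:ball} gives
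\begin{equation}\label{eq:near}
k_n\bigl(\Phi_{i,n}(\zeta,w),L_{m,n}(u_i(\zeta))\bigr)\leq3|w|,\quad\text{for $|w|<\tfrac14$.}
\end{equation}
Let $r=c/12$, and take $n$ so large that $\varepsilon_n<c/4$. If $\zeta\in U_i\cap U_j$ and $|w|<r$, then $\Phi_{j,n}(\zeta,w)$ lies within distance $3|w|+\varepsilon_n<c/2$ of $\phi_{i,n}(z_{i,n}(\zeta))$. By Lemma~\ref{lem:chart}, there are holomorphic maps $F_{ij,n}$ on $(U_i\cap U_j)\times r\B$ with
\begin{equation}\label{eq:transition}
\Phi_{j,n}(\zeta,w)=\Phi_{i,n}\bigl(\zeta,F_{ij,n}(\zeta,w)\bigr)\quad\text{and}\quad|F_{ij,n}(\zeta,w)|\leq\frac{3|w|+\varepsilon_n}{c}<\frac12.
\end{equation}
Injectivity in $w$ gives $F_{ii,n}(\zeta,w)=w$ and, wherever both sides are defined,
\begin{equation}\label{eq:cocycle}
F_{ij,n}\bigl(\zeta,F_{jl,n}(\zeta,w)\bigr)=F_{il,n}(\zeta,w).
\end{equation}

Pass to a subsequence along which each $F_{ij,n}$ converges locally uniformly to a map $F_{ij}$. Then $F_{ij}(\zeta,0)=0$. By \eqref{eq:cocycle}, the matrices $A_{ij}(\zeta)=\partial_wF_{ij}(\zeta,0)$ satisfy $A_{ii}=I$ and $A_{ij}A_{jl}=A_{il}$. They define a holomorphic vector bundle $E$ on $\bigcup_iU_i$, with trivialisations $\psi_i$ such that $\psi_i\circ\psi_j^{-1}(\zeta,w)=(\zeta,A_{ij}(\zeta)w)$. Give $E$ a Hermitian metric. Let $J$ and $C$ be as above for the restriction of $E$ to a Stein neighbourhood of $\overline\Omega$. They do not depend on $n$.

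Define maps $T_{ij,n}$ near the zero section of $E$ over $U_i\cap U_j$ by
\[
\psi_i\circ T_{ij,n}\circ\psi_j^{-1}(\zeta,w)=\bigl(\zeta,F_{ij,n}(\zeta,w)\bigr).
\]
They converge, with their derivatives, to maps that fix the zero section and whose fibre derivative along it is the identity. Hence there is $t>0$ such that, for all large $n$, they satisfy hypothesis (i) of Lemma~\ref{lem:glue}. Hypothesis (ii) follows from \eqref{eq:cocycle}.

\emph{The jet at $\zeta_0$.} The map $\hat u=\sigma_1\circ h_m\circ u_0$ has the same $1$-jet at $\zeta_0$ as $u_1$, and $h_m\circ\hat u=h_m\circ u_0$. On a small compact neighbourhood of $\zeta_0$ we have $k_m(\hat u,u_1(\zeta_0))<c/2$ and, by Dini's theorem, $k_n(L_{m,n}\circ u_0,L_{m,n}\circ\hat u)\to0$ uniformly. By Lemma~\ref{lem:chart}, the difference
\[
\phi_{1,n}^{-1}\circ L_{m,n}\circ u_0-\phi_{1,n}^{-1}\circ L_{m,n}\circ\hat u
\]
is defined on this neighbourhood for large $n$ and tends uniformly to $0$. Therefore the $1$-jet at $\zeta_0$ of $\phi_{1,n}^{-1}\circ L_{m,n}\circ u_0-z_{1,n}$ tends to $0$. Regard it, through $\psi_1$, as a jet of a section of $E$, and let $\ell_n$ be its image under $J$. Then $\ell_n\to0$ uniformly on $\overline\Omega$.

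\emph{Gluing.} Let $\xi$ be the $0$-cochain whose components are the restrictions of $\ell_n$. Both $\|\xi\|$ and $\|e(\xi)\|$, computed with the maps $T_{ij,n}$, tend to $0$. For large $n$, Lemma~\ref{lem:glue} provides a cochain $\xi^*$ with $\xi_i^*=T_{ij,n}(\xi_j^*)$, and $\|\xi^*\|\to0$ as $n\to\infty$. By \eqref{eq:transition}, the maps $\Phi_{i,n}\circ\psi_i\circ\xi_i^*$ agree on overlaps, so they define $\tilde u\in\Hol(\Omega,X_n)$. It has the required $1$-jet, by the choice of $\ell_n$. On $D_i$ we have $u=h_n\circ L_{m,n}\circ u_i$, so \eqref{eq:lip} and \eqref{eq:near} show that $\delta(h_n\circ\tilde u,u)<\varepsilon$ on $\Omega$ when $n$ is large.
\end{proof}

\section{Straightening of thick systems}\label{section5}

We can now prove Theorem~\ref{theoremA} and its corollaries.

\begin{proof}[Proof of Theorem~\ref{theoremA}]
Take $Z$ and $h_n$ from Section~\ref{section3}. Proposition~\ref{prop:manifold} gives (ii) and the inequality $k_Z\leq\delta$.

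Let $u\in\Hol(\D,Z)$ and $0<r<1$. Proposition~\ref{prop:lift} with $\Omega=r\D$, together with \eqref{eq:lip}, gives
\[
\delta\bigl(u(\zeta),u(\zeta')\bigr)\leq2\varepsilon+k_n\bigl(\tilde u(\zeta),\tilde u(\zeta')\bigr)\leq2\varepsilon+k_{r\D}(\zeta,\zeta'),
\]
for $\zeta,\zeta'\in r\D$. Letting $\varepsilon\to0$ and $r\to1$, we obtain $\delta(u(\zeta),u(\zeta'))\leq k_\D(\zeta,\zeta')$. Since $k_Z$ is the largest pseudodistance with this property, $k_Z=\delta$. Thus $Z$ is hyperbolic, and the first limit in (i) holds.

The sequence $\kappa_{X_n}(dL_{m,n}(v))$ is nonincreasing and is bounded below by $\kappa_Z(dh_m(v))$. Let $v\in T_xX_m$ and $R>\kappa_Z(dh_m(v))$. Choose $u\in\Hol(\D,Z)$ with $u(0)=h_m(x)$ and $Ru'(0)=dh_m(v)$, and choose a germ $u_0$ in $X_m$ with $u_0(0)=x$ and $Ru_0'(0)=v$. For $r<1$, Proposition~\ref{prop:lift} gives $n$ and $\tilde u\in\Hol(r\D,X_n)$ with $\tilde u(0)=L_{m,n}(x)$ and $R\tilde u'(0)=dL_{m,n}(v)$. Hence $\kappa_{X_n}(dL_{m,n}(v))\leq R/r$, and the second limit in (i) follows.

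For (iii), let $W\subseteq Z$ be the Stein domain, and choose $\Omega'$ with $\Omega\Subset\Omega'\Subset W$. We claim that some $h_N$ has a holomorphic right inverse $\gamma_N$ on $\Omega$. This is clear if $Z$ is a point. Otherwise, Proposition~\ref{prop:lift} shows that the inclusion of $\Omega'$ in $Z$ is a uniform limit of maps of the form $h_N\circ\tilde u$. By $(*)$, one of these has a right inverse $\nu$ on $\Omega$, and we take $\gamma_N=\tilde u\circ\nu$.

For $n\geq N$ put $\gamma_n=L_{N,n}\circ\gamma_N$. Then $h_n\circ\gamma_n=\id_\Omega$, so $\gamma_n$ is an embedding, and $\{\gamma_n(p)\}$ is an orbit that represents $p$. The two sequences in \eqref{eq:straight} therefore decrease to $\delta(p,q)=k_Z(p,q)$ and $0$, respectively. The convergence is locally uniform by Dini's theorem.

Finally, suppose that $\theta_{X_n}>c>0$ everywhere, for all $n$. By Lemma~\ref{lem:local}(iv), all closed balls in $Z$ of radius $\frac12c\tanh c$ are compact. Hence $Z$ is complete.
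\end{proof}

\begin{remark}\label{rem:necessary}
Any system that satisfies the conclusions of Theorem~\ref{theoremA} with $\dim Z=d$ is thick. Indeed, let $\{x_n\}$ be an orbit and let $p=h_n(x_n)$. By (iii), some $h_N$ has a right inverse $\gamma$ near $p$. Choose a $c$-chart $\phi$ at $p$ with image in the domain of $\gamma$. Then $\phi_n=L_{N,n}\circ\gamma\circ\phi$ is a $c$-chart, because $h_n\circ\phi_n=\phi$. By (i) and Lemma~\ref{lem:chart}, $x_n=\phi_n(z_n)$ with $z_n\to0$. So $z\mapsto\phi_n(z_n+z/2)$ is a $(c/2)$-chart at $x_n$ for large $n$.
\end{remark}

\begin{remark}\label{rem:stein}
Let $\D/\Gamma$ be a compact hyperbolic Riemann surface with deck group $\Gamma$, let $a\colon\Gamma\longrightarrow\R$ be a nonzero homomorphism, and let $\HH$ be the upper half-plane. Let $X$ be the quotient of $\D\times\HH$ by the action $g(z,w)=(g(z),w+a(g))$, and let $f[z,w]=[z,w+i]$. Since $\D/\Gamma$ has positive injectivity radius, Lemma~\ref{lem:criterion} gives $\inf\theta_X>0$. Since $k_\HH(w+in,w'+in)\to0$, the limit manifold is $Z=\D/\Gamma$, and each $h_n$ is the projection. A holomorphic right inverse on all of $Z$ would give $w\in\Hol(\D,\HH)$ with $w\circ g=w+a(g)$. Then $\operatorname{Im}w$ would be harmonic on the compact surface $Z$, so $w$ would be constant, contrary to $a\neq0$. Thus (iii) fails for $\Omega=Z$.
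\end{remark}

\begin{proof}[Proof of Corollary~\ref{corollaryB}]
By Proposition~\ref{prop:examples} and Theorem~\ref{theoremA}, $Z$ is complete hyperbolic, so its closed balls are compact. Let $\{x_n\}$ and $\{y_n\}$ represent $p,q\in Z$. The Carath\'eodory and Kobayashi distances of a bounded convex domain coincide, by Lempert's theorem \cite{Le}. Hence there are $g_n\in\Hol(X_n,\D)$ with $g_n(x_n)=0$ and $g_n(y_n)=\tanh k_{X_n}(x_n,y_n)$. Along a subsequence, $g_n\circ L_{m,n}$ converges for every $m$. The limits are compatible, and they take values in $\D$ by the maximum principle. Theorem~\ref{theoremA}(ii) now gives $g\in\Hol(Z,\D)$ with
\begin{equation}\label{eq:extremal}
g(p)=0\quad\text{and}\quad g(q)=\tanh k_Z(p,q).
\end{equation}
So holomorphic functions separate the points of $Z$. Also, if $k_Z(p,q)>R$, then $|g|\leq\tanh R<g(q)$ on the closed ball of radius $R$ about $p$. Thus closed balls are holomorphically convex, and $Z$ is Stein.

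Exhaust $X_0$ by compact sets $K_j$, and $Z$ by open sets $\Omega_j\Subset\Omega_{j+1}$ with $h_0(K_j)\subseteq\Omega_j$. Apply Theorem~\ref{theoremA}(iii) to $\Omega_{j+1}$. Choose $N_1<N_2<\dotsb$ so that the errors in \eqref{eq:straight} are less than $1/j$ for $p,q\in\Omega_j$, $x\in K_j$, and $n\geq N_j$. For $N_j\leq n<N_{j+1}$, put $Z_n=\Omega_j$ and use the $j$th family of embeddings. For $n<N_1$, let $Z_n$ be empty.
\end{proof}

\begin{remark}\label{rem:disc}
Let $X_n=\D$. If $Z$ is a point, then $\alpha_n^{-1}\circ L_n\to0$ for any $\alpha_n\in\Aut(\D)$ with $\alpha_n(0)=L_n(0)$. Otherwise, for $p\neq q$, the map $g$ in \eqref{eq:extremal} is a covering by the Schwarz--Pick lemma, so we may take $Z=\D$. Choose $\alpha_n\in\Aut(\D)$ so that $\alpha_n^{-1}\circ\gamma_n$ fixes $0$ with positive derivative. By \eqref{eq:straight}, $|\alpha_n^{-1}(\gamma_n(z))|\to|z|$. Hence $\alpha_n^{-1}\circ\gamma_n\to\id$ and $\alpha_n^{-1}\circ L_n\to h_0$, which is the convergence in \cite[Theorem~A]{AS}.
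\end{remark}

The passage from the universal property to a semi-model is due to Arosio \cite{Ar}. We include the short argument.

\begin{proof}[Proof of Corollary~\ref{corollaryC}]
The sequences $\{h_n\circ f\}$ and $\{h_{n+1}\}$ are compatible, so there are $\tau,\tau'\in\Hol(Z,Z)$ with $\tau\circ h_n=h_n\circ f$ and $\tau'\circ h_n=h_{n+1}$. Both $\tau\circ\tau'\circ h_n$ and $\tau'\circ\tau\circ h_n$ equal $h_{n+1}\circ f=h_n$. Hence $\tau'=\tau^{-1}$ and $h_n=\tau^{-n}\circ h_0$, so $(Z,h_0,\tau)$ is a hyperbolic semi-model.

If $(Y,g,\varphi)$ is another, then the maps $\varphi^{-n}\circ g$ are compatible. So $\varphi^{-n}\circ g=\eta\circ h_n$ for some $\eta\in\Hol(Z,Y)$, and $\eta\circ\tau\circ h_n=\varphi^{-n}\circ g\circ f=\varphi\circ\eta\circ h_n$. Thus $(Z,h_0,\tau)$ is canonical. The remaining assertions follow from Theorem~\ref{theoremA}(i) and Proposition~\ref{prop:examples}.
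\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollaryD}]
Let $f_n$ be the inclusions. The maps $h_n$ are restrictions of one surjective map $h\in\Hol(X,Z)$, which is a submersion by Lemma~\ref{lem:local}(iii). We have $k_Z(h(x),h(y))\leq k_X(x,y)\leq k_{X_n}(x,y)$, and the last term tends to the first. The same argument applies to $\kappa_X$.
\end{proof}

\section{Straightening by automorphisms}\label{section6}

We use two known results. The first is that the automorphism group of a hyperbolic manifold acts properly \cite[Section~5.4]{Ko}. The second is Nakajima's theorem \cite{Na} that every homogeneous hyperbolic manifold is biholomorphic to a Siegel domain
\begin{equation}\label{eq:siegel}
\{(z,w)\in\C^r\times\C^{d-r}\mid\operatorname{Im}z-Q(w,w)\in V\}.
\end{equation}
Here $V\subseteq\R^r$ is an open convex cone that contains no line, and $Q$ is a $\C^r$-valued Hermitian form with $Q(w,w)\in\overline V\setminus\{0\}$ for $w\neq0$. Such a domain is biholomorphic to a bounded domain, and to $\B$ if $r=1$.

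\begin{proof}[Proof of Theorem~\ref{theoremE}]
Suppose that $X=\B$. Choose $\alpha_n\in\Aut(\B)$ such that $H_n=\alpha_n^{-1}\circ L_n$ fixes $0$. Then $\{H_n\}$ is relatively compact in $\Hol(\B,\B)$. Let $g$ and $h$ be two of its limit points. Since $k_\B(H_n(z),H_n(w))$ is nonincreasing, we have $k_\B(g(z),g(w))=k_\B(h(z),h(w))$. From the formula
\[
\cosh k_\B(z,w)=\frac{|1-\langle z,w\rangle|}{\sqrt{(1-|z|^2)(1-|w|^2)}}
\]
we obtain first $|g|=|h|$, and then $|1-\langle g(z),g(w)\rangle|=|1-\langle h(z),h(w)\rangle|$. For fixed $w$, the two functions inside the modulus signs are holomorphic in $z$ and equal $1$ at $z=0$, so they coincide. Hence $g=U\circ h$ for some unitary map $U$. All limit points of $\{H_n\}$ thus lie in the orbit of $h$ under the unitary group. As this group is compact, there are unitary maps $U_n$ with $U_n^{-1}\circ H_n\to h$. This proves (i).

Now assume (i). We first note that if a system $\{L_n\}$ alternates between two maps $g$ and $g'$, then $g'=\gamma\circ g$ for some $\gamma\in\Aut(X)$. Indeed, suppose that $\gamma_n^{-1}\circ L_n\to h$. By properness, the odd and even terms of $\{\gamma_n^{-1}\}$ have limit points $\alpha,\alpha'\in\Aut(X)$, and $\alpha\circ g=h=\alpha'\circ g'$.

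Applying this to constant maps, we see that $X$ is homogeneous. We may therefore assume that $X$ is the domain \eqref{eq:siegel}. Suppose that $r\geq2$. A two-dimensional subspace that meets $V$ does so in a sector $\{sa+tb\mid s,t>0\}$, where $a$ and $b$ are linearly independent. Since $b\in\partial V$, there is a real linear functional $\ell$ with $\ell>0$ on $V$ and $\ell(b)=0$. Then $\ell(a)=\ell(a+b)>0$, and we normalise so that $\ell(a)=1$. Extend $\ell$ complex linearly. For $g\in\Hol(\HH,\HH)$, define
\[
\pi\colon X\longrightarrow\HH,\quad\pi(z,w)=\ell(z),\qquad\iota_g\colon\HH\longrightarrow X,\quad\iota_g(\zeta)=(\zeta a+g(\zeta)b,0).
\]
Then $\pi\circ\iota_g=\id_\HH$. If the maps $f_n$ alternate between $\iota_g\circ\pi$ and $\iota_{g'}\circ\pi$, then $L_n=f_n$. Consequently any two of the maps $\iota_g$ differ by an automorphism of $X$.

Take $g(\zeta)$ to be $\zeta$, $i$, and $-1/\zeta$ in turn. These maps fix $i$, with derivatives $1$, $0$, and $-1$. So the vectors $(a+b,0)$, $(a,0)$, and $(a-b,0)$ have equal length in the Bergman metric at the point $(i(a+b),0)$. The parallelogram law gives $b=0$, a contradiction. Hence $r=1$, and $X$ is biholomorphic to $\B$.
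\end{proof}

\section{Collapsing systems}\label{section7}

It remains to prove Theorems~\ref{theoremF} and~\ref{theoremG}.

\begin{proof}[Proof of Theorem~\ref{theoremF}]
Let $\B^2$ be the unit ball of $\C^2$ and let $\D^*=\D\setminus\{0\}$. The map $\pi(\zeta,t)=(t\zeta,t^2)$ is a double covering of $X$ by $\B^2\times\D^*$, with deck transformation $(\zeta,t)\mapsto(-\zeta,-t)$. Hence $X$ is complete hyperbolic. Also, $f(\pi(\zeta,t))=\pi(\zeta,t/2)$.

Suppose that $(Z,h,\tau)$ is a canonical hyperbolic semi-model for $f$. Since $\tau$ is an isometry,
\[
k_Z\bigl(h(\pi(\zeta,t)),h(\pi(\zeta,t'))\bigr)\leq k_{\D^*}(2^{-n}t,2^{-n}t')\to0.
\]
So $h(\pi(\zeta,t))=H(\zeta)$ for some even map $H\in\Hol(\B^2,Z)$. It follows that $\tau\circ H=H$, and therefore $Z=H(\B^2)$.

The functions $z_1^2/w$, $z_2^2/w$, and $2z_1z_2/w$ are invariant under $f$ and map $X$ onto $\D$. Each of them, together with $\id_\D$, is a hyperbolic semi-model, so each factors through $h$. Thus $H(\zeta)$ determines $\zeta_1^2$, $\zeta_2^2$, and $\zeta_1\zeta_2$, and so $H(\zeta)=H(\zeta')$ if and only if $\zeta'=\pm\zeta$.

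Since $H$ is surjective with finite fibres, $\dim Z=2$. The map $H$ is locally injective except at $0$, so its Jacobian determinant vanishes at $0$ and nowhere else. This is impossible, because a holomorphic function of two variables has no isolated zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremG}]
Let $\tilde f_n$ be the lifts, and let $\Gamma_n$ be the deck group of $\pi_n$. For $g\in\Gamma_{n-1}$ there is a unique $g'\in\Gamma_n$ with $\tilde f_n\circ g=g'\circ\tilde f_n$, and $g\mapsto g'$ is a homomorphism. Given $g\in\Gamma_l$, let $g_n\in\Gamma_n$, for $n\geq l$, be its successive images.

The maps $h_n\circ g_n$, for $n\geq l$, extend uniquely to a compatible sequence. By Theorem~\ref{theoremA}(ii), there is a unique $\hat g\in\Hol(Z,Z)$ with $\hat g\circ h_n=h_n\circ g_n$ for $n\geq l$. Uniqueness shows that $g\mapsto\hat g$ is a homomorphism from $\Gamma_l$ into $\Aut(Z)$, and that $g$ and $g_{l+1}$ have the same image. The images of the groups $\Gamma_l$ therefore increase with $l$. Let $G$ be their union.

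Let $\{x_n\}$ and $\{y_n\}$ be the orbits of $x,y\in\widetilde X_m$, and put $p=h_m(x)$ and $q=h_m(y)$. By the formula for the Kobayashi distance under a covering, the sequence in the theorem is
\[
d_n=\inf_{g\in\Gamma_n}k_{\widetilde X_n}\bigl(x_n,g(y_n)\bigr).
\]
Applying $h_n$ gives $d_n\geq\inf_{g\in G}k_Z(p,g(q))$. Conversely, if $g\in\Gamma_l$ with $l\geq m$, then $\{g_n(y_n)\}$ is an orbit that represents $\hat g(q)$. Hence
\[
d_n\leq k_{\widetilde X_n}\bigl(x_n,g_n(y_n)\bigr)\to k_Z\bigl(p,\hat g(q)\bigr),
\]
by Theorem~\ref{theoremA}(i). Taking the infimum over $l$ and $g$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abate and I. Short, \emph{Iterated function systems of holomorphic maps}, Adv. Math. \textbf{490} (2026), Paper No. 110818.

\bibitem{AAG} A. Altavilla, L. Arosio, and L. Guerini, \emph{Canonical models on strongly convex domains via the squeezing function}, J. Geom. Anal. \textbf{31} (2021); arXiv:2002.05399.

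\bibitem{Ar} L. Arosio, \emph{Canonical models for the forward and backward iteration of holomorphic maps}, J. Geom. Anal. \textbf{27} (2017); arXiv:1504.02259.

\bibitem{AB} L. Arosio and F. Bracci, \emph{Canonical models for holomorphic iteration}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3305--3339.

\bibitem{Ca} H. Cartan, \emph{Sur les r\'etractions d'une vari\'et\'e}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{303} (1986), 715.

\bibitem{FR} G. R. Ferreira and L. Rempe, \emph{Classifying multiply connected wandering domains}, arXiv:2405.12165.

\bibitem{FP} J. E. Forn\ae ss and R. Pal, \emph{Increasing sequences of complex manifolds with uniform squeezing constants and their Bergman spaces}, arXiv:2407.02130.

\bibitem{FS} J. E. Forn\ae ss and N. Sibony, \emph{Increasing sequences of complex manifolds}, Math. Ann. \textbf{255} (1981), 351--360.

\bibitem{Fo} F. Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, Cham, 2017.

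\bibitem{HL} G. M. Henkin and J. Leiterer, \emph{Theory of functions on complex manifolds}, Birkh\"auser, Basel, 1984.

\bibitem{Ko} S. Kobayashi, \emph{Hyperbolic complex spaces}, Springer, Berlin, 1998.

\bibitem{Kod} K. Kodaira, \emph{On stability of compact submanifolds of complex manifolds}, Amer. J. Math. \textbf{85} (1963), 79--94.

\bibitem{Le} L. Lempert, \emph{Holomorphic retracts and intrinsic metrics in convex domains}, Anal. Math. \textbf{8} (1982), 257--261.

\bibitem{Na} K. Nakajima, \emph{Homogeneous hyperbolic manifolds and homogeneous Siegel domains}, J. Math. Kyoto Univ. \textbf{25} (1985), 269--291.

\bibitem{NA} N. Nikolov and L. Andreev, \emph{Boundary behavior of the squeezing functions of $\C$-convex domains and plane domains}, Internat. J. Math. \textbf{28} (2017), Paper No. 1750031.

\bibitem{Zi1} A. Zimmer, \emph{Compactness of the $\dbar$-Neumann problem on domains with bounded intrinsic geometry}, J. Funct. Anal. \textbf{281} (2021); arXiv:2008.05953.

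\bibitem{Zi2} A. Zimmer, \emph{Weakly holomorphic homogeneous regular manifolds}, arXiv:2503.17848.

\end{thebibliography}
\end{document}
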